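\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Ancona's theorem for the $L^p$ Hardy operator]{Ancona's theorem for the $L^p$ Hardy operator on Gromov hyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J92, 31C35, 35B09, 49R05.}
\keywords{Hardy inequality, $p$-Laplacian, boundary Harnack principle, Martin boundary, Gromov hyperbolicity.}

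\begin{abstract}
We study positive solutions of $-\Delta_pu=\lambda\delta^{-p}u^{p-1}$, the Euler--Lagrange equation of the $L^p$ Hardy inequality, in domains which are Gromov hyperbolic in the quasihyperbolic metric. This class contains all uniform domains and all simply connected proper subdomains of the plane. Let $\lambda$ be smaller than the Hardy constant. For every $1<p<\infty$ we show that the Green function is multiplicative along geodesics, up to constants. For $p>3/2$ and $\lambda\ne0$ we prove that quotients of positive solutions vanishing on a portion of the boundary are H\"older continuous up to that portion, and that the Martin boundary is the Gromov boundary. We deduce boundary asymptotics for minimizers of the Hardy quotient. The proofs apply to Gromov hyperbolic manifolds of bounded geometry, and give quasilinear versions of the theorems of Anderson--Schoen and Ancona.
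\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Let $\Omega\subsetneq\R^n$, $n\ge2$, be a domain, write $\delta(x)$ for the distance from $x$ to $\partial\Omega$, and let $1<p<\infty$. The {\em Hardy constant} $H_p(\Omega)$ is the largest $H\ge0$ such that
\begin{equation}\label{hardy}
\int_\Omega|\nabla\varphi|^p\dd x\ge H\int_\Omega\frac{|\varphi|^p}{\delta^p}\dd x\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
If the test functions are required to vanish near a compact set $E\subset\Omega$, and $E$ exhausts $\Omega$, the best constant increases to the {\em Hardy constant at infinity} $\lambda_{p,\infty}(\Omega)$. The existence and the shape of minimizers for \eqref{hardy} are governed by the boundary behaviour of the positive solutions of
\begin{equation}\label{EL}
-\Delta_pu-\frac{\lambda}{\delta^p}\,u^{p-1}=0,\qquad \Delta_pu:=\Div(|\nabla u|^{p-2}\nabla u).
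\end{equation}

For smooth bounded domains this behaviour is known. Marcus, Mizel and Pinchover \cite{MMP} and Marcus and Shafrir \cite{MS} treated the class $C^2$, and Lamberti and Pinchover \cite{LP} the class $C^{1,\gamma}$; see \cite{DPD} for weighted versions. In such domains a minimizer exists exactly when there is a {\em spectral gap}, $H_p(\Omega)<\lambda_{p,\infty}(\Omega)$, and positive solutions of minimal growth are comparable to an explicit power of $\delta$. The barriers of \cite{LP} depend on the Hopf lemma, and \cite[Remark~5.3]{LP} shows that the power estimate already fails in Lipschitz domains.

In a rough domain no explicit profile can be expected, and the problem takes the following form. Do all positive solutions vanishing on a portion of the boundary have the same profile there? Does each boundary point carry exactly one positive solution with a pole at that point? For $p=2$ both questions were answered by Ancona \cite{An87,An90}, whose theorem also contains that of Anderson and Schoen \cite{AS} on negatively curved manifolds. For a coercive linear operator on a Gromov hyperbolic space of bounded geometry, the Green function is multiplicative along geodesics, and the Martin boundary is the Gromov boundary. For \eqref{EL} the relevant metric is the {\em quasihyperbolic metric} $|\mathrm{d}x|/\delta(x)$, and coercivity means $\lambda<H_p(\Omega)$. We call $\Omega$ {\em Gromov hyperbolic} if it is so in this metric.

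For $p\ne2$ the results known to us in nonsmooth domains concern the case $\lambda=0$. Lewis and Nystr\"om \cite{LN1,LN2} proved that quotients of positive $p$-harmonic functions vanishing on a portion of a Lipschitz boundary are bounded and H\"older continuous, and they identified the Martin boundary of convex domains and of $C^1$ domains. Very recently, Hara \cite{Ha} proved the boundedness of such quotients in all uniform domains. For potentials with a Fuchsian singularity at one point, either isolated or lying on a $C^2$ boundary, the two questions above were raised and partly answered by Fraas and Pinchover \cite{FP}.

In this paper we extend Ancona's theorem to equation \eqref{EL}. Let $\Omega$ be any Gromov hyperbolic domain, let $\lambda<H_p(\Omega)$, and let $G(\cdot,y)$ be the suitably normalized Green function with pole $y$. For every $1<p<\infty$ we prove a boundary Harnack principle and {\em Ancona's inequality}
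\begin{equation}\label{anconaintro}
C^{-1}G(x,y)\,G(y,z)\le G(x,z)\le C\,G(x,y)\,G(y,z),
\end{equation}
where $y$ lies on a geodesic from $x$ to $z$, at distance at least $1$ from both (Theorems~\ref{bhp} and~\ref{ancona}). Conversely, the validity of \eqref{anconaintro} for a natural family of potentials forces hyperbolicity (Theorem~\ref{converse}).

Our main results, Theorems~\ref{decay} and~\ref{martin}, answer both questions for $p>3/2$ and $\lambda\neq0$, in every dimension:
\begin{quote}\em
The quotient of two positive solutions of \eqref{EL} which vanish on a portion of the Gromov boundary is H\"older continuous up to that portion. Each boundary point carries exactly one normalized positive solution vanishing on the rest of the boundary, and the Martin compactification is the Gromov compactification.
\end{quote}
Here vanishing means that $u^p\delta^{-p}$ is integrable near the portion in question. Thus the Martin boundary is $\partial\Omega$ for every bounded uniform domain, and the circle of prime ends for every simply connected planar domain. The statement on quotients holds in the larger range $\lambda<\lambda_{p,\infty}(\Omega)$. It therefore applies to the minimizer when there is a spectral gap, and it gives its leading term at conical and at self-similar boundary points (Corollary~\ref{selfsim}). We carry out the proofs on weighted Riemannian manifolds, so they also identify the Martin boundary for $-\Delta_pu=\lambda u^{p-1}$ on a Cartan--Hadamard manifold of pinched negative curvature.

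The linear proofs use superposition, and obtain limits by applying the boundary Harnack principle to differences of solutions. Neither tool is available here. Instead we work with $w=\log(u/v)$. By Picone's identity \cite{AH}, $w$ is a subsolution of an equation with weight $u^p$ in which the potential does not appear. The Hardy inequality becomes a Poincar\'e inequality for this weight. Hyperbolicity, through the conformal deformation of Bonk, Heinonen and Koskela \cite{BHK}, supplies cut-off functions with exponentially decaying gradient. A De Giorgi iteration then bounds $w$. The closest earlier result to this step is Hara's \cite{Ha}, which is also obtained by testing the equation for one solution and for multiples of another.

The existence of limits needs more, namely an estimate which is linear in the oscillation of $w$, although the equation for $w$ degenerates at the common critical points of $u$ and $v$. Here the Hardy potential helps. Damascelli and Sciunzi \cite{DS1,DS2} discovered that a nonvanishing source term makes negative powers of the gradient integrable, and derived interior Harnack inequalities for the linearized equation. Le \cite{Le} recently extended their theory to all $p>3/2$. We combine local estimates of this type with the Poincar\'e inequality to obtain a weighted Sobolev inequality which holds up to the ideal boundary, and we run Moser's argument \cite{Mo} there.

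We do not prove the existence of limits when $\lambda=0$ or $p\le3/2$. In those cases we show only that two normalized solutions with the same boundary pole are comparable. The endpoint $\lambda=\lambda_{p,\infty}(\Omega)$ is not treated.

The plan of the paper is the following. Section~\ref{sec2} fixes the setting. In Section~\ref{sec3} we construct the cut-off functions and prove the weighted inequalities. Section~\ref{sec4} contains the two-sided bounds, and Section~\ref{sec5} the main theorems. Minimizers are discussed in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}
Throughout, $M$ is a connected noncompact smooth manifold of dimension $n\ge2$. It carries a complete, locally Lipschitz Riemannian metric $g$, with distance $d$ and balls $B(x,r)$, and a measure $\mu$ with positive density. Geodesics are always minimizing and parametrized by arc length. We always assume that $M$ has bounded geometry in the following sense.

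\begin{defn}
$M$ has {\em bounded geometry} if there is $L\ge1$ such that each $x\in M$ is the centre of a chart $\Psi_x:\{y\in\R^n:|y|<1\}\to M$ in which $L^{-1}I\le(g_{ij})\le LI$, and in which the $g_{ij}$ and the logarithm of the density of $\mu$ are $L$-Lipschitz.
\end{defn}

Put $U_x^r=\Psi_x(\{|y|<r\})$, so that $B(x,r/\sqrt L)\subset U_x^r\subset B(x,r\sqrt L)$. The measure $\mu$ is uniformly locally doubling, and for $0<r\le1\le R$,
\begin{equation}\label{vol}
\mu(B(x,r))\ge cr^n\mu(B(x,1)),\qquad \mu(B(x,R))\le e^{CR}\mu(B(x,1)).
\end{equation}

The Gromov product is $(x|y)_z=\frac12\big(d(x,z)+d(y,z)-d(x,y)\big)$. The space $M$ is {\em Gromov hyperbolic} if, for some $\kappa\ge0$ and all $x,y,z,o\in M$,
\begin{equation}\label{hyp}
(x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-\kappa .
\end{equation}
In that case $M$ has a metrizable compactification $\overline M=M\cup\partial_GM$ by its Gromov boundary; see \cite[Chapter~III.H]{BH}. Fix a base point $o\in M$. We shall use the following property of the topology:
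\begin{equation}\label{top}
\text{if }y_j\to\xi\in\partial_GM,\text{ then}\quad x_j\to\xi\iff(x_j|y_j)_o\to\infty .
\end{equation}

Let $V$ be measurable with $|V|\le\Lambda$, and set $A(X)=|X|^{p-2}X$. By a {\em solution} in an open set $D\subset M$ we mean a function $u\in W^{1,p}_{\rm loc}(D)$ such that
\begin{equation}\label{eq}
\int\big(A(\nabla u)\cdot\nabla\varphi+V|u|^{p-2}u\varphi\big)\dd\mu=0
\end{equation}
for all Lipschitz functions $\varphi$ with compact support in $D$. We say that \eqref{eq} is {\em coercive in $D$} if there is $c_0>0$ such that, for all these $\varphi$,
\[
\cQ_V(\varphi):=\int\big(|\nabla\varphi|^p+V|\varphi|^p\big)\dd\mu\ge c_0\int|\varphi|^p\dd\mu .
\]
For the limit theorems we shall assume in addition that
\begin{equation}\tag{N}\label{N}
p>3/2,\qquad V\text{ is $\Lambda$-Lipschitz},\qquad |V|\ge1/\Lambda .
\end{equation}
Unless otherwise stated, the positive constants $c,C,\alpha,\varepsilon$ depend only on $n$, $p$, $L$, $\kappa$, $\Lambda$ and $c_0$.

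\begin{exa}\label{exdomain}
Let $M=\Omega\subsetneq\R^n$ be any domain, $g=\delta^{-2}|\mathrm{d}x|^2$, $\mathrm{d}\mu=\delta^{-p}\dd x$ and $V=-\lambda$. This metric is complete, and the charts $\Psi_x(y)=x+\delta(x)y/2$ show that the geometry is bounded, with $L=L(p)$. The integral $\int|\nabla\varphi|^p\dd\mu$ is the Euclidean $p$-energy. Hence \eqref{eq} is exactly \eqref{EL}. It is coercive in $\Omega$ if $\lambda<H_p(\Omega)$, and outside a compact set if $\lambda<\lambda_{p,\infty}(\Omega)$. Condition \eqref{N} says that $p>3/2$ and $\lambda\ne0$.

Uniform domains, in particular bounded Lipschitz and NTA domains, are Gromov hyperbolic. For bounded uniform domains $\overline M$ is the Euclidean closure \cite[Chapter~3]{BHK}. If $\Omega\subsetneq\R^2$ is simply connected, Koebe's theorem shows that $g$ is bi-Lipschitz equivalent to the Poincar\'e metric. So $\Omega$ is Gromov hyperbolic and $\partial_G\Omega$ is the circle of prime ends. Moreover, in this case $H_p(\Omega)>0$ for all $p$ by \cite{Lew}.
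\end{exa}

\begin{exa}\label{exmanifold}
Let $M$ be a Cartan--Hadamard manifold whose sectional curvature lies between two negative constants, and let $\mu$ be its volume. Harmonic coordinates \cite{JK} show that the geometry is bounded. The space $M$ is Gromov hyperbolic, and $\partial_GM$ is the sphere at infinity. The infimum $\lambda_{1,p}(M)$ of $\int|\nabla\varphi|^p\dd\mu/\int|\varphi|^p\dd\mu$ is positive, and \eqref{eq} with $V=-\lambda$ is coercive if $\lambda<\lambda_{1,p}(M)$.
\end{exa}

Positive solutions satisfy the local Harnack inequality \cite{Tr} and interior $C^{1,\alpha}$ estimates \cite{DiB,To,Lie}. In particular, if $u$ is a positive solution in $B(x,r)$ and $r\le1$, then
\begin{equation}\label{grad}
|\nabla u(x)|\le \frac{C(n,p,L,\Lambda)}{r}\,u(x).
\end{equation}
Let $u\geq 0$ be a solution in $D$, and let $\eta\ge0$ be Lipschitz with compact support in $D$. Subtracting \eqref{eq} with $\varphi=u\eta^p$ from $\cQ_V(u\eta)$, we get
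\begin{equation}\label{gs}
\cQ_V(u\eta)=\int\Big(|\eta\nabla u+u\nabla\eta|^p-|\eta\nabla u|^p-pA(\eta\nabla u)\cdot u\nabla\eta\Big)\dd\mu .
\end{equation}
The integrand vanishes wherever $\nabla\eta=0$.

\begin{lem}\label{green}
Let \eqref{eq} be coercive in $M$, and let $y\in M$. There is a positive solution $G(\cdot,y)$ in $M\setminus\{y\}$ which belongs to $L^p(\mu)$ outside every neighbourhood of $y$ and has maximum $1$ on $\{d(\cdot,y)=1\}$. For every such function and every $R\ge1$,
\begin{equation}\label{green1}
C_R^{-1}\le G(x,y)\le C_R\qquad\text{if }1\le d(x,y)\le R,
\end{equation}
where $C_R$ depends only on $n,p,L,\Lambda$ and $R$.
\end{lem}

\begin{proof}
Exhaust $M$ by smooth relatively compact domains $M_j\ni y$. By coercivity and the boundedness of $V$, the functional $\cQ_V$ controls the $W^{1,p}$ norm. Minimizing $\cQ_V(\varphi)-\int_{B(y,1/j)}\varphi\dd\mu$ over $W_0^{1,p}(M_j)$, we obtain a positive function $w_j$ which is a solution in $M_j\setminus\overline{B(y,1/j)}$. After normalization at a fixed point, a subsequence converges in $C^1_{\rm loc}(M\setminus\{y\})$ to a positive solution.

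Let $\eta$ vanish near $y$ and equal $1$ outside a small ball. Since $w_j\in W^{1,p}_0(M_j)$, identity \eqref{gs} holds for $w_j$ and $\eta$ when $j$ is large, and its right-hand side stays bounded. Coercivity and Fatou's lemma give the integrability.

Finally, two points of $\{1\le d(\cdot,y)\le R\}$ can be joined by a path of length at most $2R+C$ which avoids $B(y,1/(2L))$: follow geodesics towards $y$ up to the coordinate sphere of radius $1/(2\sqrt L)$, which is connected. Now \eqref{green1} follows from \eqref{grad}.
\end{proof}

We call $G(\cdot,y)$ a {\em Green function}. In Example~\ref{exdomain} the proof above is the usual construction of the positive minimal Green function of \cite[Theorem~2.2]{LP}. Only the properties listed in Lemma~\ref{green} will be used.

\section{Construction of cut-off functions and weighted inequalities}\label{sec3}
From now on $M$ is Gromov hyperbolic, except in Theorem~\ref{converse}. Let $\gamma:[0,T]\to M$ be a geodesic from $a$ to $b$, and define
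\[
\tau(x)=(x|b)_a,\qquad D_t=\{x\in M:\tau(x)>t\},\qquad K=2\kappa+2\sqrt L+2 .
\]
The function $\tau:M\to[0,T]$ is $1$-Lipschitz and $\tau(\gamma(t))=t$. One should think of $D_t$ as the half-space lying beyond $\gamma(t)$. The following lemma is a variant of the construction in \cite[Chapter~4]{BHK}.

\begin{lem}\label{cutoff}
\begin{itemize}
\item[(i)] If $y$ lies on a geodesic from $x$ to $x'$, then $\tau(y)\ge\min\{\tau(x),\tau(x')\}-2\kappa$.
\item[(ii)] There are $\varepsilon,C>0$ with the following property. For $K\le t\le T-K$ there is a Lipschitz function $\Phi_t:M\to[0,1]$ such that
\[
\Phi_t=0\ \text{on }\{\tau\le t-K\},\quad\Phi_t=1\ \text{on }\{\tau\ge t+K\},\quad|\nabla\Phi_t|\le Ce^{-\varepsilon d(\gamma(t),\cdot)}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $(y|x)_a+(y|x')_a=d(a,y)+(x|x')_a\ge2(x|x')_a$. So we may assume that $(y|x)_a\ge(x|x')_a$. By \eqref{hyp}, $(x|x')_a\ge\min\{\tau(x),\tau(x')\}-\kappa$ and $\tau(y)\ge\min\{(y|x)_a,\tau(x)\}-\kappa$. The claim follows.

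(ii) Put $z=\gamma(t)$, choose $\varepsilon\in(0,1]$ with $e^{2\varepsilon\kappa}\le2$, and let $e(x,y)=e^{-\varepsilon(x|y)_z}$. We recall the standard chain inequality
\begin{equation}\label{chain}
e(x_0,x_N)\le2S,\qquad S:=\sum_{i=0}^{N-1}e(x_i,x_{i+1}).
\end{equation}
To prove it by induction, choose $k$ such that the sums over $i<k$ and over $i>k$ are both at most $S/2$. By \eqref{hyp}, $e(x_0,x_N)$ is at most twice the maximum of $e(x_0,x_k)$, $e(x_k,x_{k+1})$ and $e(x_{k+1},x_N)$, where terms corresponding to empty sums are omitted. Each term is at most $S$.

A direct computation gives $(x|a)_z-(x|b)_z=t-\tau(x)$. Hence, if $\tau(x)\le t-K$ and $\tau(y)\ge t+K$, then $(x|a)_z\ge K$ and $(y|b)_z\ge K$. Since $K>2\kappa$ and
\[
0=(a|b)_z\ge\min\{(a|x)_z,(x|y)_z,(y|b)_z\}-2\kappa,
\]
we get $(x|y)_z\le2\kappa$, that is, $e(x,y)\ge1/2$.

Divide a rectifiable path from $x$ to $y$ into arcs of length between $1/2$ and $1$, with endpoints $x_i$. On the $i$-th arc, $d(z,\cdot)\le(x_i|x_{i+1})_z+2$. By \eqref{chain}, the integral of $e^{-\varepsilon d(z,\cdot)}$ along the path is at least $c_1=e^{-2}/8$. Let $d_\varepsilon$ be the length metric with density $e^{-\varepsilon d(z,\cdot)}$. Then $\Phi_t=\min\{1,c_1^{-1}d_\varepsilon(\cdot,\{\tau\le t-K\})\}$ has the required properties.
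\end{proof}

For $s\ge0$, let $\cS_s$ be the set of positive solutions $u$ in $D_s$ with $\int_{D_s}u^p\dd\mu<\infty$. For the rest of this section we assume that \eqref{eq} is coercive in $D_s$, and we fix
\[
u,v\in\cS_s,\qquad s+5K\le t<T-K .
\]
We multiply $u$, $v$ and $\mu$ by constants so that
\begin{equation}\label{norm}
u(\gamma(t))=v(\gamma(t))=\mu(B(\gamma(t),1))=1,
\end{equation}
and we use the notation
\begin{gather*}
\varrho=d(\gamma(t),\cdot),\qquad \mathrm{d}m=u^p\dd\mu,\qquad w=\log(u/v),\\
X=\nabla\log u,\qquad Y=\nabla\log v,\qquad J=A(X)-A(Y),\qquad\omega=(|X|+|Y|)^{p-2}.
\end{gather*}
By \eqref{grad} and Lemma~\ref{cutoff}(i),
\begin{equation}\label{harnack}
|X|+|Y|\le C\ \text{ in }D_{s+1},\qquad|\log u|+|\log v|\le C\varrho\ \text{ in }D_{t-4K}.
\end{equation}
Since $\nabla w=X-Y$, the usual inequalities for $A$ give
\begin{equation}\label{ell}
J\cdot\nabla w\ge c\,\omega|\nabla w|^2,\qquad|J|\le C\omega|\nabla w|,
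\end{equation}
where the right-hand sides are read as $0$ if $X=Y=0$.

A function on $M$ is called {\em admissible} if it is bounded, Lipschitz, and vanishes outside $D_{s+K}$. Its support need not be compact.

\begin{lem}\label{basic}
Let $F$ and $\varphi\ge0$ be admissible, and let $q\ge p$. Then
\begin{gather}
\int|F|^q\dd m\le C_q\int|\nabla F|^q\dd m,\label{poinc}\\
\int J\cdot\nabla\varphi\dd m\le0,\label{picone}\\
m(D_{t-2K})\le C.\label{carl}
\end{gather}
\end{lem}

\begin{proof}
Since $m(D_s)<\infty$ and $J$ is bounded in $D_{s+1}$, it suffices to prove the first two inequalities for compactly supported functions. Indeed, one can multiply by $\min\{1,(R-\varrho)_+\}$ and let $R\to\infty$.

Coercivity, \eqref{gs} with $\eta=|F|$, and \eqref{harnack} give
\[
c_0\int|F|^p\dd m\le C\int\big(|F|^{p-1}|\nabla F|+|\nabla F|^p\big)\dd m .
\]
Young's inequality yields \eqref{poinc} for $q=p$. For $q>p$, apply this case to $|F|^{q/p}$ and use H\"older's inequality.

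Next, test the equation for $u$ with $u\varphi$ and the equation for $v$ with $u^pv^{1-p}\varphi$, and subtract. The terms containing $V$ cancel, and we get
\[
\int J\cdot\nabla\varphi\dd m=-\int\varphi\,\big(|X|^p-pA(Y)\cdot X+(p-1)|Y|^p\big)\dd m .
\]
The bracket is nonnegative by Young's inequality. This proves \eqref{picone}.

Finally, $\Phi_{t-3K}$ is admissible and equals $1$ in $D_{t-2K}$. By \eqref{poinc} and \eqref{harnack},
\[
m(D_{t-2K})\le C_q\int_{D_{t-4K}}e^{(C-q\varepsilon)\varrho}\dd\mu ,
\]
where the constant in the exponent does not depend on $q$. For a fixed large $q$, the right-hand side is bounded by \eqref{vol} and \eqref{norm}.
\end{proof}

The next two lemmas control the degenerate weight $\omega$, and are needed only in Section~\ref{sec5}. We write $\av{f}_U$ for the $\mu$-average of $f$ over $U$. Steps 1 and 2 of the following proof adapt the method of Damascelli and Sciunzi \cite{DS1} to variable coefficients; for the range $p>3/2$ compare \cite{Le}.

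\begin{lem}\label{local}
Assume \eqref{N}. There is $\chi_0=\chi_0(n,p)>1$ such that, whenever $U_x^1\subset D_{s+1}$,
\begin{gather}
\av{\omega+\omega^{-1}}_{U_x^{3/4}}\le C,\label{loc1}\\
\av{\omega|F|^{2\chi}}_{U_x^{1/4}}^{1/\chi}\le C\av{\omega|\nabla F|^2}_{U_x^{1/2}}+C\av{|F|}_{U_x^{1/2}}^2\label{loc2}
\end{gather}
for all $1\le\chi\le\chi_0$ and all Lipschitz functions $F$ on $U_x^{1/2}$.
\end{lem}

\begin{proof}
We work in the chart at $x$, with Lebesgue measure and Euclidean derivatives $D$. For this proof only, normalize $v$ and the density $\rho$ of $\mu$ to be $1$ at the origin. The equation reads $-\Div\mathbf a(y,Dv)=f$, where
\[
\mathbf a(y,P)=\rho\,(g^{-1}P\cdot P)^{(p-2)/2}g^{-1}P,\qquad f=-\rho Vv^{p-1}.
\]
Put $h=|Dv|$. Then $h\le C$, and $h$ is comparable to $|Y|$. By \eqref{N}, $f$ has constant sign, $|f|\ge c$ and $|Df|\le C$.

Let $\beta=0$ if $p\ge2$. If $3/2<p<2$, fix $\beta\in(4-2p,1)$. Set $\sigma=p-2+\beta$. Thus $\sigma=p-2$ in the first case, and $\sigma>2-p$ in the second. Until the last step, $F$ is Lipschitz with compact support in the unit ball.

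\medskip
{\it Step 1.} We prove that
\begin{equation}\label{second}
\int_{\{h>0\}}h^{p-2-\beta}|D^2v|^2F^2\le C\int\big(h^{p-\beta}|DF|^2+F^2\big).
\end{equation}
In the open set $\{h>0\}$ the equation is locally uniformly elliptic, with Lipschitz dependence on $y$. By difference quotients, $v\in W^{2,2}_{\rm loc}$ there, and $v_k=\partial_kv$ satisfies
\[
-\Div(\mathbf A Dv_k+\mathbf b_k)=\partial_kf .
\]
Here $\mathbf A=D_P\mathbf a(y,Dv)$ is symmetric, its eigenvalues are comparable to $h^{p-2}$, and $|\mathbf b_k|\le Ch^{p-1}$.

For $\epsilon>0$ let $\vartheta=\vartheta(h)=\min\{1,(h/\epsilon-1)_+\}$, so that $0\le h\vartheta'\le2$. Test with $v_kh^{-\beta}\vartheta F^2$ and sum over $k$. Since $Dh=\sum_k(v_k/h)Dv_k$, we have $\mathbf ADh\cdot Dh\le\sum_k\mathbf ADv_k\cdot Dv_k$. The terms which are quadratic in $D^2v$ add up to
\[
F^2h^{-\beta}\vartheta\Big(\sum_k\mathbf ADv_k\cdot Dv_k-\beta\,\mathbf ADh\cdot Dh\Big)+F^2h^{1-\beta}\vartheta'\,\mathbf ADh\cdot Dh .
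\]
As $\beta<1$, this is at least
\[
cF^2\big(h^{p-2-\beta}\vartheta|D^2v|^2+h^{p-1-\beta}\vartheta'|Dh|^2\big).
\]
The remaining terms are bounded by a constant times
\[
h^{p-1-\beta}\vartheta|D^2v|\big(|F||DF|+F^2\big)+h^{p-\beta}\vartheta'|Dh|F^2+h^{p-\beta}|F||DF|+F^2 .
\]
We absorb the second derivatives by Young's inequality and let $\epsilon\to0$. This gives \eqref{second}.

\medskip
{\it Step 2.} Let $h_\epsilon=\max\{h,\epsilon\}\in W^{1,2}_{\rm loc}$, and test the equation for $v$ with $F^2h_\epsilon^{-\sigma}$. Since $f$ has constant sign and $|f|\ge c$,
\[
\int F^2h_\epsilon^{-\sigma}\le C\int_{\{h>\epsilon\}}h^{p-2-\sigma}|D^2v|F^2+C\int h^{p-1}h_\epsilon^{-\sigma}|F||DF| .
\]
Note that $2p-4-\sigma=p-2-\beta$ and $2p-2-\sigma=p-\beta$. Using the Cauchy--Schwarz inequality and \eqref{second}, and letting $\epsilon\to0$, we obtain
\begin{equation}\label{negative}
\int F^2h^{-\sigma}\le C\int\big(h^{p-\beta}|DF|^2+F^2\big).
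\end{equation}

\medskip
{\it Step 3.} If $p\ge2$, then $ch^{p-2}\le\omega\le C$, and we put $\theta=0$. If $p<2$, then $c\le\omega\le Ch^{p-2}$, and we put $\theta=(2-p)/\sigma<1$. With $\omega_0=\min\{\omega,1\}$, in both cases
\[
h^{p-\beta}\le C\omega_0,\qquad\omega_0^{-1}\le Ch^{-\sigma},\qquad\omega\le Ch^{-\sigma\theta}\le Ch^{-\sigma}.
\]
Thus \eqref{loc1} follows from \eqref{negative} with a fixed cut-off function $F$.

Let $N(F)^2=\int(\omega_0|DF|^2+F^2)$ and $r=2n/(n-1)$. By \eqref{negative}, $\int F^2h^{-\sigma}\le CN(F)^2$. The $W^{1,1}$ Sobolev inequality applied to $F^2$ gives
\begin{equation}\label{Lr}
\|F\|_r^2\le C\int|F||DF|\le C\int\big(\omega_0|DF|^2+\omega_0^{-1}F^2\big)\le CN(F)^2 .
\end{equation}
Define $\chi_0>1$ by $2\chi_0=2\theta+r(1-\theta)$. By H\"older's inequality,
\begin{equation}\label{Lchi}
\int\omega|F|^{2\chi_0}\le C\Big(\int F^2h^{-\sigma}\Big)^{\theta}\Big(\int|F|^r\Big)^{1-\theta}\le CN(F)^{2\chi_0}.
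\end{equation}

\medskip
{\it Step 4.} Now let $F$ be any Lipschitz function on $B=\{|y|<1/2\}$. Let $0\le\zeta\le1$ be a cut-off function supported in $B$ and equal to $1$ for $|y|\le1/4$. Then
\begin{gather*}
N(\zeta^{n+1}F)\le C\|\omega^{1/2}DF\|_{L^2(B)}+C\|\zeta^nF\|_2,\\
\|\zeta^nF\|_2\le\|\zeta^{n+1}F\|_r^{n/(n+1)}\|F\|_{L^1(B)}^{1/(n+1)} .
\end{gather*}
By \eqref{Lr} and Young's inequality, $N(\zeta^{n+1}F)\le C\|\omega^{1/2}DF\|_{L^2(B)}+C\|F\|_{L^1(B)}$. Together with \eqref{Lchi}, this proves \eqref{loc2} for $\chi=\chi_0$. Smaller values of $\chi$ follow from H\"older's inequality and \eqref{loc1}.
\end{proof}

We now add up these local inequalities, still under assumption \eqref{N}. Let $r_0=1/(16\sqrt L)$, and let $\{x_i\}$ be a maximal $r_0$-separated subset of $M$ containing $\gamma(t)$. The balls $B(x_i,r_0)$ cover $M$, and the sets $U_{x_i}^1$ have bounded overlap. Write $i\sim j$ if $d(x_i,x_j)\le3r_0$; each index has boundedly many neighbours.

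Let $I$ be the set of indices with $U^1_{x_i}\subset D_{t-2K}$. By the choice of $K$,
\begin{equation}\label{index}
i\in I\qquad\text{whenever}\qquad\tau(x_i)\ge t-K-2\kappa-\sqrt L-1 .
\end{equation}
For $i\in I$ put $m_i=m(B(x_i,r_0))$, and let $\av{f}_i$ denote the average over $U_{x_i}^{1/2}$. By \eqref{harnack}, neighbouring $m_i$ are comparable, and $m_i\av{f}_i$ is comparable to $\int_{U_{x_i}^{1/2}}f\dd m$ for $f\ge0$. By \eqref{vol}, \eqref{harnack}, \eqref{carl} and \eqref{loc1},
\begin{equation}\label{masses}
m_i\ge ce^{-C\varrho(x_i)},\qquad\sum_{i\in I}m_i\le C,\qquad\int_{\{\tau\ge t-K\}}\omega\dd m\le C .
\end{equation}
The $L^1$ Poincar\'e inequality, the Cauchy--Schwarz inequality and \eqref{loc1} give
\begin{equation}\label{poinc1}
\av{|F-\av{F}_i|}_i\le C\av{\omega|\nabla F|^2}_i^{1/2}\qquad(i\in I).
\end{equation}
If $i\sim j$, both $U_{x_i}^{1/2}$ and $U_{x_j}^{1/2}$ contain $B(x_j,r_0)$. Therefore
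\begin{equation}\label{neigh}
|\av{F}_i-\av{F}_j|^2\le C\av{\omega|\nabla F|^2}_i+C\av{\omega|\nabla F|^2}_j\qquad(i,j\in I,\ i\sim j).
\end{equation}

\begin{lem}\label{sobolev}
Assume \eqref{N}, and let $\mathrm{d}\nu=\omega e^{-2\varepsilon\varrho}\dd m$. There is $\chi>1$, depending only on $n,p,L,\kappa,\Lambda$, such that
\[
\Big(\int|F|^{2\chi}\dd\nu\Big)^{1/\chi}\le C\int\omega|\nabla F|^2\dd m
\]
for every admissible $F$ which vanishes outside $D_{t-K}$.
\end{lem}

\begin{proof}
By the last bound in \eqref{masses} we may assume that $F$ has compact support. Let $F_i$ be the average of $|F|$ over $U_{x_i}^{1/2}$. The set $I_0=\{i:F_i>0\}$ is finite, and by \eqref{index} its elements and their neighbours belong to $I$.

Given $S\subset I_0$, let $E=\bigcup_{i\in S}B(x_i,r_0)$, and apply \eqref{poinc} to $(1-d(\cdot,E)/r_0)_+$. Almost every point at which the gradient of this function is nonzero lies in a ball $B(x_j,r_0)$ with $j\notin S$ and $j\sim i$ for some $i\in S$. Hence
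\[
\sum_{i\in S}m_i\le C\sum_{i\in S}\ \sum_{j\sim i,\ j\notin S}m_i .
\]
Take $S=\{i:F_i^2>\ell\}$ and integrate over $\ell>0$. This gives
\[
\sum_{i\in I_0}m_iF_i^2\le C\sum_{i\in I_0}\sum_{j\sim i}m_i(F_i^2-F_j^2)_+\le 2C\sum_{i\in I_0}\sum_{j\sim i}m_iF_i\,|F_i-F_j| .
\]
By the Cauchy--Schwarz inequality and \eqref{neigh} applied to $|F|$, the left-hand side is at most $C\int\omega|\nabla F|^2\dd m$. Setting $e_i=\av{\omega|\nabla F|^2}_i+F_i^2$, we conclude that
\[
\sum_{i\in I_0}m_ie_i\le C\int\omega|\nabla F|^2\dd m .
\]

By the first bound in \eqref{masses}, we can fix $\chi\in(1,\chi_0]$ so close to $1$ that $m_i^{1-\chi}e^{-2\varepsilon\varrho(x_i)}\le C$ for all $i\in I$. Then \eqref{loc2} yields
\[
\int|F|^{2\chi}\dd\nu\le C\sum_{i\in I_0}m_ie^{-2\varepsilon\varrho(x_i)}e_i^\chi\le C\sum_{i\in I_0}(m_ie_i)^\chi\le C\Big(\sum_{i\in I_0}m_ie_i\Big)^\chi,
\]
and the lemma follows.
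\end{proof}

\section{Two-sided bounds and Ancona's inequality}\label{sec4}
The results of this section hold for every $1<p<\infty$ and do not use \eqref{N}. We start with the boundary Harnack principle, keeping the notation of Section~\ref{sec3}.

\begin{theorem}\label{bhp}
Let \eqref{eq} be coercive in $D_s$, let $s+6K<T$, and let $u,v\in\cS_s$. Then
\[
\frac{u(x)}{v(x)}\le C\,\frac{u(y)}{v(y)}\qquad\text{for all }x,y\in D_{s+6K}.
\]
\end{theorem}

\begin{proof}
Take $t=s+5K$, normalize as in \eqref{norm}, and write $\Phi=\Phi_t$. By symmetry in $u$ and $v$, it suffices to bound $w$ from above in $D_{t+K}$. Let $q=\max\{p,2\}$. By \eqref{harnack} and \eqref{ell}, we have $J\cdot\nabla w\ge c|\nabla w|^q$ and $|J|\le C$ in $D_{s+1}$.

Let $\ell>0$ be a large number, to be chosen. For $j\ge0$ put $s_j=1-2^{-j}$ and
\begin{equation}\label{etaj}
\eta_j=\min\{1,2^{j+1}(\Phi-s_j)_+\},\qquad\text{so that}\quad|\nabla\eta_j|\le C2^je^{-\varepsilon\varrho}.
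\end{equation}
Define also
\[
f_j=\min\{1,2^{j+1}(w-\ell-s_j)_+\},\qquad E_j=\{\Phi>s_j,\ w>\ell+s_j\},\qquad a_j=m(E_j).
\]
The function $f_j\eta_j$ is admissible, equals $1$ on $E_{j+1}$, and vanishes outside $E_j$. Inequality \eqref{picone} with $\varphi=f_j\eta_j^q$ gives
\[
\int|\nabla f_j|^q\eta_j^q\dd m\le C2^{j(q-1)}\int_{E_j}|\nabla\eta_j|\dd m\le C2^{jq}\int_{E_j}e^{-\varepsilon\varrho}\dd m .
\]
The same bound holds for $\int f_j^q|\nabla\eta_j|^q\dd m$. Hence \eqref{poinc} with $F=f_j\eta_j$ yields
\begin{equation}\label{rec}
a_{j+1}\le C2^{jq}\,a_j\,\sup_{E_j}e^{-\varepsilon\varrho}.
\end{equation}

On $E_0$ we have $\ell<w\le C\varrho$, and $a_0\le C$ by \eqref{carl}. Thus $a_1\le Ce^{-c\ell}$.

Now let $j\ge1$ and $x\in E_j$. Since $w$ and $\Phi$ have bounded gradients, $B(x,c2^{-j})\subset E_{j-1}$. By \eqref{vol} and \eqref{harnack}, $a_{j-1}\ge c2^{-jn}e^{-C\varrho(x)}$. Consequently $\sup_{E_j}e^{-\varepsilon\varrho}\le C(2^{jn}a_{j-1})^{\theta}$ with $\theta=\varepsilon/C>0$, and \eqref{rec} becomes
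\[
a_{j+1}\le C^j\,a_{j-1}^{1+\theta}\qquad(j\ge1).
\]
By the usual lemma on fast geometric convergence, $a_{2k+1}\to0$ provided $a_1$ is smaller than a constant depending only on $C$ and $\theta$. Fix $\ell$ so that this is the case. The open set $D_{t+K}\cap\{w>\ell+1\}$ is contained in every $E_j$. It therefore has measure zero, so it is empty.
\end{proof}

\begin{theorem}\label{ancona}
Let \eqref{eq} be coercive in $M$. If $y$ lies on a geodesic from $x$ to $z$, and $d(x,y)\ge1$, $d(y,z)\ge1$, then
\begin{equation}\label{anconaeq}
C^{-1}G(x,y)\,G(y,z)\le G(x,z)\le C\,G(x,y)\,G(y,z).
\end{equation}
\end{theorem}

\begin{proof}
Let $\gamma$ be the part of the geodesic running from $a=y$ to $b=x$. Then $\tau(y)=\tau(z)=0$, so $u=G(\cdot,z)$ and $v=G(\cdot,y)$ belong to $\cS_1$. Let $x'=\gamma(\min\{T,7K\})$. By \eqref{grad} along $\gamma$ and by \eqref{green1}, the quotient $u(x')/v(x')$ is comparable to $u(y)=G(y,z)$. If $T\le7K$, then $x'=x$ and we are done. Otherwise $x,x'\in D_{1+6K}$, and Theorem~\ref{bhp} shows that $u(x)/v(x)$ is comparable to $u(x')/v(x')$.
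\end{proof}

Hyperbolicity is the right hypothesis for Theorem~\ref{ancona}. To see this we use the following criterion of Bonk \cite{Bo}. In a geodesic metric space, let $l(R)$ be the infimum of the lengths of paths which join the endpoints of a geodesic and avoid the ball of radius $R$ about some point of that geodesic. If $l(R)/R\to\infty$ as $R\to\infty$, then the space is Gromov hyperbolic.

\begin{theorem}\label{converse}
Let $M$ have bounded geometry and let $1<p<\infty$. Suppose that for every $\Lambda\ge1$ inequality \eqref{anconaeq} holds, with one constant, for all potentials satisfying $1\le V\le\Lambda$. Then $M$ is Gromov hyperbolic.
\end{theorem}

\begin{proof}
In this proof $c$ and $C$ do not depend on $\Lambda$, while $C_\Lambda$ may. Let $y$ lie on a geodesic from $x$ to $z$. Suppose that a path of length $l$ joins $x$ to $z$ and avoids $B(y,R)$, where $R\ge6$ is an integer. Put $V=\Lambda$ in $B(y,R-3)$ and $V=1$ elsewhere, and let $u=G(\cdot,z)$. Within distance $3$ of the path we have $V=1$. So \eqref{grad} and the proof of \eqref{green1} give $u(x)\ge e^{-C(1+l)}$.

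Both $u$ and $|\nabla u|$ belong to $L^p(\mu)$ outside $B(z,1)$. Testing the equation there with $(u-1)_+$, we find that $u\le1$ outside $B(z,1)$. In the same way, $G(x,y)\le1$.

Testing with $u\eta^p$ gives $\Lambda\int u^p\eta^p\dd\mu\le C\int u^p|\nabla\eta|^p\dd\mu$ whenever $\eta\ge0$ vanishes outside $B(y,R-3)$. Hence
\[
\int_{B(y,j)}u^p\dd\mu\le\frac C\Lambda\int_{B(y,j+1)}u^p\dd\mu\qquad(1\le j\le R-4).
\]
We iterate, and use $u\le1$, \eqref{vol} and \eqref{grad}, to get $u(y)\le C_\Lambda(C/\Lambda)^{R/p}$. By \eqref{anconaeq}, $u(x)\le C_\Lambda u(y)$. It follows that $l\ge cR\log(\Lambda/C)-C_\Lambda$ for all large $\Lambda$. Therefore $l(R)/R\to\infty$.
\end{proof}

\section{Boundary limits and the Martin boundary}\label{sec5}
We now prove that under condition \eqref{N} the oscillation of a quotient decays exponentially.

\begin{theorem}\label{decay}
Assume \eqref{N}. Let \eqref{eq} be coercive in $D_s$, and let $u,v\in\cS_s$. Then
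\[
\osc_{D_t}\ \log\frac uv\le Ce^{-\alpha(t-s)}\qquad\text{for }s+6K\le t<T .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{bhp}, the oscillation of $w=\log(u/v)$ in $D_{s+6K}$ is at most $C$. So it suffices to prove that
\begin{equation}\label{step}
\osc_{D_{t+K}}w\le(1-c)\osc_{D_{t-2K}}w\qquad\text{for }s+8K\le t<T-K .
\end{equation}
Fix such a $t$ and use the notation of Section~\ref{sec3}. Let $\overline w$ be the supremum and $O$ the oscillation of $w$ in $D_{t-2K}$. We may assume that $O>0$. Interchanging $u$ and $v$ if necessary, we may also assume that $\overline w-w\ge O/2$ on a subset of $U_{\gamma(t)}^{1/2}$ having at least half of its $\mu$-measure.

For $0<\epsilon<1$ define, in $D_{t-2K}$,
\[
\psi=\log\frac{2O}{\overline w-w+\epsilon O},\qquad Z=\frac{J}{\overline w-w+\epsilon O}.
\]
The function $\psi$ is positive and bounded, it has bounded gradient, and $\psi\le\log4$ on the subset just mentioned. By \eqref{ell},
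\[
Z\cdot\nabla\psi\ge c\,\omega|\nabla\psi|^2,\qquad|Z|\le C\omega|\nabla\psi| .
\]
Let $\varphi\ge0$ be admissible with support in $D_{t-2K}$. Applying \eqref{picone} to $\varphi/(\overline w-w+\epsilon O)$, we get
\begin{equation}\label{logeq}
\int Z\cdot\nabla\varphi\dd m+\int\varphi\,Z\cdot\nabla\psi\dd m\le0 .
\end{equation}
No constant below depends on $\epsilon$ or on $O$.

\medskip
{\it Step 1.} We prove that
\begin{equation}\label{L2}
\int_{D_{t-K}}\psi^2\dd\nu\le C .
\end{equation}
For $i\in I$, take $\varphi=\zeta^2$ in \eqref{logeq}, where $\zeta$ is a cut-off function supported in $U_{x_i}^{3/4}$ and equal to $1$ in $U_{x_i}^{1/2}$. By Young's inequality and \eqref{loc1}, $\av{\omega|\nabla\psi|^2}_i\le C$. Hence \eqref{poinc1} gives $\av{\psi}_i\le C$ for the index with $x_i=\gamma(t)$, and \eqref{neigh} gives $|\av{\psi}_i-\av{\psi}_j|\le C$ for neighbours in $I$.

Suppose that $B(x_i,r_0)$ meets $D_{t-K}$. Along a geodesic from $\gamma(t)$ to $x_i$ we find a chain of at most $C(1+\varrho(x_i))$ successive neighbours joining these points, each within distance $r_0$ of the geodesic. By Lemma~\ref{cutoff}(i) and \eqref{index}, all of them belong to $I$. So $\av{\psi}_i\le C(1+\varrho(x_i))$. Now \eqref{loc2} with $\chi=1$ and \eqref{masses} yield
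\[
\int_{D_{t-K}}\psi^2\dd\nu\le C\sum_{i\in I}m_i\,e^{-2\varepsilon\varrho(x_i)}(1+\varrho(x_i))^2\le C .
\]

\medskip
{\it Step 2.} Let $\Phi=\Phi_t$, let $s_j$ and $\eta_j$ be as in \eqref{etaj}, and let $k\ge1$. Take $\varphi=\eta_j^2\psi^{2k-1}$ in \eqref{logeq} and drop the second integral, which is nonnegative. By the Cauchy--Schwarz inequality,
\[
(2k-1)^2\int\omega\,\eta_j^2\psi^{2k-2}|\nabla\psi|^2\dd m\le C\int\omega\,\psi^{2k}|\nabla\eta_j|^2\dd m .
\]
Therefore, with $C$ independent of $j$ and $k$,
\[
\int\omega|\nabla(\eta_j\psi^k)|^2\dd m\le C\int\omega\,\psi^{2k}|\nabla\eta_j|^2\dd m\le C4^j\int_{\{\Phi>s_j\}}\psi^{2k}\dd\nu .
\]
Lemma~\ref{sobolev} gives
\[
\Big(\int_{\{\Phi>s_{j+1}\}}\psi^{2k\chi}\dd\nu\Big)^{1/\chi}\le C4^j\int_{\{\Phi>s_j\}}\psi^{2k}\dd\nu .
\]
We choose $k=\chi^j$ and iterate, starting from \eqref{L2}. The product $\prod_j(C4^j)^{1/(2\chi^j)}$ converges, so $\psi\le C$ holds $\nu$-almost everywhere in $D_{t+K}$. By \eqref{loc1}, $\omega>0$ almost everywhere there. Since $\psi$ is continuous, the bound holds at every point of $D_{t+K}$. Letting $\epsilon\to0$, we obtain $\overline w-w\ge2e^{-C}O$ in $D_{t+K}$. This is \eqref{step}.
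\end{proof}

\begin{rem}
Condition \eqref{N} enters only through Lemma~\ref{local}. That lemma is immediate when $|\nabla v|\ge cv$, since $\omega$ is then comparable to $1$. So for such $v$, Theorem~\ref{decay} holds for all $p$ and all bounded $V$. In general, \eqref{loc1} is a real obstacle. For $V=0$ and $p\neq2$ it would be a quantitative unique continuation property of $p$-harmonic functions. For $p\le3/2$ the weight $|\nabla v|^{p-2}$ can fail to be locally integrable even when the source term does not vanish; see \cite{Le}.
\end{rem}

\begin{defn}
Let \eqref{eq} be coercive in $M$. The {\em Martin boundary} is the set of all locally uniform limits of $G(\cdot,y_j)/G(o,y_j)$, where $y_j$ leaves every compact set. It carries the topology of locally uniform convergence. A {\em kernel function at $\xi\in\partial_GM$} is a positive solution $k$ in $M$ such that $k(o)=1$ and $\int_{M\setminus\mathcal U}k^p\dd\mu<\infty$ for every neighbourhood $\mathcal U$ of $\xi$ in $\overline M$.
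\end{defn}

\begin{theorem}\label{martin}
Let $M$ be Gromov hyperbolic and of bounded geometry, let $1<p<\infty$, and let \eqref{eq} be coercive in $M$.
\begin{itemize}
\item[(i)] If $y_j\to\xi\in\partial_GM$, then $G(\cdot,y_j)/G(o,y_j)$ has locally uniformly convergent subsequences, and every limit is a kernel function at $\xi$.
\item[(ii)] Two kernel functions $k,k'$ at the same point satisfy $C^{-1}k'\le k\le Ck'$ in $M$. If they belong to different points, then $k/k'$ is unbounded.
\item[(iii)] Assume \eqref{N}. Then there is exactly one kernel function $k_\xi$ at each $\xi\in\partial_GM$, and
\[
\lim_{y\to\xi}\frac{G(x,y)}{G(o,y)}=k_\xi(x)\qquad\text{locally uniformly in }x\in M .
\]
The map $\xi\mapsto k_\xi$ is a homeomorphism of $\partial_GM$ onto the Martin boundary.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma$ be a geodesic ray from $o$ to $\xi$. For large $T$ we use the part of $\Gamma$ running backwards from $a=\Gamma(T)$ to $b=o$, and we take $s=\kappa+1$. Then
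\[
\tau(x)=T-(x|\Gamma(T))_o\ge T-d(o,x).
\]
We make two observations.

First, if $y_j\to\xi$, then \eqref{hyp} and \eqref{top} give, for large $j$,
\[
(y_j|\Gamma(T))_o\ge\min\{(y_j|\Gamma(j))_o,T\}-\kappa=T-\kappa ,
\]
that is, $\tau(y_j)\le\kappa$. Hence $G(\cdot,y_j)\in\cS_s$ for large $j$. It also follows that $D_s$ does not accumulate at $\xi$, so every kernel function at $\xi$ belongs to $\cS_s$.

Second, for each neighbourhood $\mathcal U$ of $\xi$ there is $R$ such that $(x|\Gamma(T))_o\le R$ for all $x\in M\setminus\mathcal U$ and all $T$. Otherwise \eqref{top} would give a sequence in $M\setminus\mathcal U$ converging to $\xi$. Thus $M\setminus\mathcal U\subset D_{s+6K}$ for large $T$.

(i) Put $k_j=G(\cdot,y_j)/G(o,y_j)$. By the local estimates, every subsequence has a further subsequence converging in $C^1_{\rm loc}$ to a positive solution $k$ in $M$. Given $\mathcal U$, fix $T$ such that $D_{s+6K}$ contains $o$ and $M\setminus\mathcal U$. Theorem~\ref{bhp} gives $k_j\le Ck_i$ in $D_{s+6K}$ for all large $i,j$. Fixing $i$ and letting $j\to\infty$, we see that $k\in L^p(M\setminus\mathcal U;\mu)$.

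(ii) Any given $x\in M$ belongs to $D_{s+6K}$ for large $T$, and so does $o$. The first assertion therefore follows from Theorem~\ref{bhp}. Suppose that $k,k'$ belong to different points and that $k/k'$ is bounded. The two points have disjoint neighbourhoods, so $k\in L^p(M;\mu)$. The proof of \eqref{poinc} gives $\int k^p\eta^p\dd\mu\le C\int k^p|\nabla\eta|^p\dd\mu$ for $\eta=\min\{1,(R-d(o,\cdot))_+\}$. Letting $R\to\infty$ we get $k=0$, a contradiction.

(iii) Let $k,k'$ be kernel functions at $\xi$, and let $x\in M$. Both $x$ and $o$ belong to $D_t$ with $t=T-d(o,x)-1$. By Theorem~\ref{decay},
\[
\Big|\log\frac{k(x)}{k'(x)}\Big|\le Ce^{-\alpha(T-d(o,x)-1-s)}\to0\qquad\text{as }T\to\infty .
\]
This proves uniqueness, and the limit formula follows from (i). By compactness of $\overline M$, the Martin boundary is $\{k_\xi:\xi\in\partial_GM\}$.

The map $\xi\mapsto k_\xi$ is injective by (ii). If $\xi_j\to\xi$, choose $y_j\in M$ so close to $\xi_j$ that $y_j\to\xi$ and $|G(\cdot,y_j)/G(o,y_j)-k_{\xi_j}|\le1/j$ in $B(o,j)$. The limit formula then gives $k_{\xi_j}\to k_\xi$. So the map is continuous, and it is a homeomorphism because $\partial_GM$ is compact.
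\end{proof}

In the situations of Examples~\ref{exdomain} and~\ref{exmanifold}, Theorem~\ref{martin} reads as follows.

\begin{corol}
Let $p>3/2$ and $\lambda\ne0$.
\begin{itemize}
\item[(i)] If $\Omega\subsetneq\R^n$ is a Gromov hyperbolic domain and $\lambda<H_p(\Omega)$, the Martin boundary of \eqref{EL} is $\partial_G\Omega$. In particular, it is $\partial\Omega$ if $\Omega$ is bounded and uniform, and it is the circle of prime ends if $\Omega\subsetneq\R^2$ is simply connected.
\item[(ii)] If $M$ is a Cartan--Hadamard manifold of pinched negative curvature and $\lambda<\lambda_{1,p}(M)$, the Martin boundary of $-\Delta_pu=\lambda u^{p-1}$ is the sphere at infinity.
\end{itemize}
\end{corol}

\section{Boundary asymptotics of minimizers}\label{sec6}
Theorems~\ref{bhp} and~\ref{decay} require coercivity only in a half-space. They therefore apply to \eqref{EL} for every $\lambda<\lambda_{p,\infty}(\Omega)$.

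This range contains the minimizer whenever $0<H_p(\Omega)<\lambda_{p,\infty}(\Omega)$. We recall the standard reason why a minimizer then exists, in any domain. The normalized principal eigenfunctions $w_j$ of an exhaustion, with weight $\delta^{-p}$, subconverge to a positive solution $u$ of \eqref{EL} with $\lambda=H_p(\Omega)$. Apply \eqref{gs} to $w_j$, with $\eta$ vanishing on a large compact set and equal to $1$ outside a larger one. As in Lemma~\ref{green}, the gap gives $\int_\Omega u^p\delta^{-p}\dd x<\infty$. By \eqref{grad}, $u$ has finite energy. Testing the equation with cut-offs of $u$ shows that it is a minimizer.

The next theorem replaces, in an arbitrary Gromov hyperbolic domain, the comparison with a power of $\delta$ in \cite[Corollary~5.2]{LP}.

\begin{theorem}\label{minimizer}
Let $\Omega\subsetneq\R^n$ be Gromov hyperbolic, $1<p<\infty$ and $\lambda<\lambda_{p,\infty}(\Omega)$. Let $\mathcal U$ be an open neighbourhood of $\xi\in\partial_G\Omega$ in $\Omega\cup\partial_G\Omega$, and let $u,v$ be positive solutions of \eqref{EL} in $\Omega\cap\mathcal U$ with
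\[
\int_{\Omega\cap\mathcal U}\frac{u^p+v^p}{\delta^p}\dd x<\infty .
\]
Then there is an open neighbourhood $\mathcal U'$ of $\xi$ such that $w=\log(u/v)$ is bounded in $\Omega\cap\mathcal U'$. If $p>3/2$ and $\lambda\ne0$, then
\begin{equation}\label{holder}
|w(x)-w(y)|\le C'e^{-\alpha(x|y)_o}\qquad\text{for }x,y\in\Omega\cap\mathcal U',
\end{equation}
with $C'$ independent of $u$ and $v$, and $u/v$ extends to a positive continuous function on $\mathcal U'$.
\end{theorem}

\begin{proof}
Shrinking $\mathcal U$, we may assume that the equation is coercive in $\Omega\cap\mathcal U$. By \eqref{top}, there are $s>0$ and an open neighbourhood $\mathcal U'$ of $\xi$ such that $\{y\in\Omega:(y|x)_o>s\}\subset\mathcal U$ for all $x\in\Omega\cap\mathcal U'$. Again by \eqref{top}, we may shrink $\mathcal U'$ so that $(x|y)_o>s+6K+1$ for all $x,y\in\Omega\cap\mathcal U'$.

Given such $x$ and $y$, use a geodesic from $a=o$ to $b=x$. Then $u,v\in\cS_s$, and $x,y\in D_t$ with $t=(x|y)_o-1$. Theorems~\ref{bhp} and~\ref{decay} give the two estimates. The extension exists by \eqref{holder} and \eqref{top}.
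\end{proof}

In uniform domains this is a statement about the Euclidean boundary. It also gives the leading term of a solution at every point where the domain is locally self-similar.

\begin{corol}\label{selfsim}
Let $\Omega$ be a bounded uniform domain, $p>3/2$, $0\ne\lambda<\lambda_{p,\infty}(\Omega)$, and let $B$ be a Euclidean ball centred at $\xi\in\partial\Omega$. Let $u$ be a positive solution of \eqref{EL} in $\Omega\cap B$ with $u/\delta\in L^p(\Omega\cap B)$; for instance, the minimizer when $0<H_p(\Omega)<\lambda_{p,\infty}(\Omega)$.
\begin{itemize}
\item[(i)] If $v$ is another such solution, then $u/v$ extends to a positive H\"older continuous function on a neighbourhood of $\xi$ in $\overline\Omega$.
\item[(ii)] Let $S$ be a contracting similarity with $S(\xi)=\xi$ and $S(\Omega\cap B)=\Omega\cap S(B)$. Then there are $\mathfrak q>0$ and a positive solution $k$ of \eqref{EL} near $\xi$ such that $k\circ S=\mathfrak q\,k$ and
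\[
u(x)=k(x)\big(1+O(|x-\xi|^\alpha)\big)\qquad\text{as }x\to\xi,\ x\in\Omega .
\]
\end{itemize}
\end{corol}

\begin{proof}
Here constants may depend on all the data.

(i) A quasihyperbolic geodesic from $x$ to $y$ has Euclidean length at most $C|x-y|$, by \cite{GO}. Choose a point $z$ on it with $(x|z)_o=(y|z)_o$. Then $d(o,z)+(x|y)_o=2(x|z)_o$, so \eqref{hyp} gives $d(o,z)\le(x|y)_o+2\kappa$. Since $d(o,z)\ge\log(\delta(o)/\delta(z))$, we obtain
\[
e^{-(x|y)_o}\le C\delta(z)\le C(\delta(x)+|x-y|).
\]
By \eqref{holder}, for $x,y$ near $\xi$,
\begin{equation}\label{euclid}
|w(x)-w(y)|\le C(\delta(x)+|x-y|)^\alpha .
\end{equation}
If $|x-y|\ge\delta(x)^2$, this is at most $C|x-y|^{\alpha/2}$. Otherwise \eqref{grad} gives $|w(x)-w(y)|\le C|x-y|/\delta(x)\le C|x-y|^{1/2}$.

(ii) Let $r<1$ be the ratio of $S$. Near $\xi$ we have $\delta\circ S=r\delta$. So $u\circ S$ is again a solution of \eqref{EL}, with the same integrability. Apply \eqref{euclid} to $u\circ S$ and $u$, and let $y\to\xi$. We find $\mathfrak q>0$ such that
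\[
\Big|\log\frac{u(Sx)}{\mathfrak q\,u(x)}\Big|\le C|x-\xi|^\alpha .
\]
Replace $x$ by $S^jx$ and sum the resulting geometric series. It follows that $k=\lim_j\mathfrak q^{-j}u\circ S^j$ exists locally uniformly in $\Omega$ near $\xi$, and that $|\log(k/u)|\le C|x-\xi|^\alpha$. The limit is a positive solution, and $k\circ S=\mathfrak q\,k$.
\end{proof}

The geometric hypothesis in (ii) holds at every boundary point of a Lipschitz polyhedron, and at a dense set of boundary points of the von Koch snowflake. The approach to $\xi$ is not required to be nontangential.

\begin{thebibliography}{99}
\bibitem{AH} W. Allegretto and Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, {\em Nonlinear Anal.} 32 (1998), 819--830.
\bibitem{An87} A. Ancona, Negatively curved manifolds, elliptic operators, and the Martin boundary, {\em Ann. of Math.} 125 (1987), 495--536.
\bibitem{An90} A. Ancona, Th\'eorie du potentiel sur les graphes et les vari\'et\'es, in: Lecture Notes in Math. 1427, Springer, 1990, 1--112.
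\bibitem{AS} M. T. Anderson and R. Schoen, Positive harmonic functions on complete manifolds of negative curvature, {\em Ann. of Math.} 121 (1985), 429--461.
\bibitem{Bo} M. Bonk, Quasi-geodesic segments and Gromov hyperbolic spaces, {\em Geom. Dedicata} 62 (1996), 281--298.
\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, Uniformizing Gromov hyperbolic spaces, {\em Ast\'erisque} 270 (2001).
\bibitem{BH} M. R. Bridson and A. Haefliger, {\em Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{DS1} L. Damascelli and B. Sciunzi, Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations, {\em J. Differential Equations} 206 (2004), 483--515.
\bibitem{DS2} L. Damascelli and B. Sciunzi, Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$-Laplace equations, {\em Calc. Var. Partial Differential Equations} 25 (2006),139--159.
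\bibitem{DPD} U. Das, Y. Pinchover and B. Devyver, On existence of minimizers for weighted $L^p$-Hardy inequalities on $C^{1,\gamma}$-domains with compact boundary, {\em J. Spectr. Theory} 15 (2025), 1089--1138.
\bibitem{DiB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, {\em Nonlinear Anal.} 7 (1983), 827--850.
\bibitem{FP} M. Fraas and Y. Pinchover, Positive Liouville theorems and asymptotic behavior for $p$-Laplacian type elliptic equations with a Fuchsian potential, {\em Confluentes Math.} 3 (2011), 291--323.
\bibitem{GO} F. W. Gehring and B. G. Osgood, Uniform domains and the quasi-hyperbolic metric, {\em J. Analyse Math.} 36 (1979), 50--74.
\bibitem{Ha} T. Hara, Boundary Harnack principle for $p$-harmonic functions on uniform domains, arXiv:2612.00618.
\bibitem{JK} J. Jost and H. Karcher, Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen, {\em Manuscripta Math.} 40 (1982), 27--77.
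\bibitem{LP} P. D. Lamberti and Y. Pinchover, $L^p$ Hardy inequality on $C^{1,\gamma}$ domains, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 19 (2019), 1135--1159; arXiv:1611.00563.
\bibitem{Le} P. Le, An improved strong comparison principle for singular $p$-Laplace equations, with applications, arXiv:2609.07877.
\bibitem{Lew} J. L. Lewis, Uniformly fat sets, {\em Trans. Amer. Math. Soc.} 308 (1988), 177--196.
\bibitem{LN1} J. L. Lewis and K. Nystr\"om, Boundary behaviour for $p$ harmonic functions in Lipschitz and starlike Lipschitz ring domains, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 40 (2007), 765--813.
\bibitem{LN2} J. L. Lewis and K. Nystr\"om, Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains, {\em Ann. of Math.} 172 (2010), 1907--1948.
\bibitem{Lie} G. M. Lieberman, The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations, {\em Comm. Partial Differential Equations} 16 (1991), 311--361.
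\bibitem{MMP} M. Marcus, V. J. Mizel and Y. Pinchover, On the best constant for Hardy's inequality in $\R^n$, {\em Trans. Amer. Math. Soc.} 350 (1998), 3237--3255.
\bibitem{MS} M. Marcus and I. Shafrir, An eigenvalue problem related to Hardy's $L^p$ inequality, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 29 (2000), 581--604.
\bibitem{Mo} J. Moser, A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations, {\em Comm. Pure Appl. Math.} 13 (1960), 457--468.
\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, {\em J. Differential Equations} 51 (1984), 126--150.
\bibitem{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, {\em Comm. Pure Appl. Math.} 20 (1967), 721--747.
\end{thebibliography}
\end{document}
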